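\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Short Proof of the Gaussian Approximation\\
for Lag-Window Estimators of the Spectral Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krei{\ss}, Leucht and Paparoditis (2024) showed that the largest deviation of a lag-window estimator from its mean, taken over the positive Fourier frequencies, is close in distribution to a Gaussian maximum. We give a short proof of their theorem that needs neither blocks nor an approximation by finitely dependent variables. An elementary covariance formula bounds the error for smooth test functions by a single sum of Lyapunov type. For quadratic forms, this sum is estimated by the product rule. The proof yields a faster rate under weaker assumptions.
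\end{abstract}

\section{Introduction}

This paper concerns the Gaussian approximation that underlies simultaneous confidence bands for a spectral density. Let $X_1,\dots,X_T$ be a stretch of a centered stationary process with autocovariances $\gamma(j)$ and spectral density $f$. Given an integer $1\le M_T<T$ and an even function $w$ that vanishes outside $[-1,1]$, the lag-window estimator of $f$ is the quadratic form
\begin{equation}\label{eq.est}
\widehat f_T(\omega)=\frac1{2\pi T}\sum_{s,t=1}^T w\Big(\frac{t-s}{M_T}\Big)\cos\big((t-s)\omega\big)\,X_sX_t .
\end{equation}
A band over the Fourier frequencies $\omega_k=2\pi k/T$, $1\le k\le N_T:=\lfloor T/2\rfloor$, calls for the distribution of
\[
\max_{1\le k\le N_T}\sqrt{\frac T{M_T}}\,\big|\widehat f_T(\omega_k)-E\widehat f_T(\omega_k)\big| .
\]

For a coarser grid, Liu and Wu (2010) obtained a Gumbel limit. For the full grid, Theorem~1 of Krei{\ss}, Leucht and Paparoditis (2024), henceforth KLP, gives an approximation by a Gaussian maximum with a polynomial rate. Its proof, the only one we know of, adapts that of Zhang, Paparoditis and Politis (2022). After smoothing, it passes to a finitely dependent process, forms big and small blocks, discards the small ones, applies Lindeberg's method to the big ones, and then corrects the covariance of the resulting Gaussian vector. These steps rely on moment inequalities for quadratic forms due to Liu and Wu (2010) and Xiao and Wu (2014). Among related results, Chang, Jiang, McElroy and Shao (2023) treat high-dimensional spectral density matrices under mixing conditions. Jirak, Peer and Wu (2026) obtain optimal rates for sums of stationary vectors under physical dependence, by a much longer argument and with moments whose order grows with the sample size.

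Our aim is a direct proof of the theorem of KLP. We regard the vector of estimators as a function of the independent innovations and compare it, in one step, with the Gaussian vector that has the same covariance. All we need to know is how \eqref{eq.est} changes when one or two innovations are integrated out. Beyond textbook probability, the proof uses Burkholder's inequality, applied once to a linear form, and Nazarov's anti-concentration inequality for Gaussian vectors.

The approach belongs to the version of Stein's method introduced by Chatterjee (2008), and bounds in terms of first and second derivatives go back to Chatterjee (2009). Our covariance formula is a form of Theorem~3.6 in Decreusefond and Halconruy (2019). The work closest to our comparison lemma is Dung (2018, Section~3.2), who combines that formula with the same operators, Taylor expansion and Gaussian interpolation. His bound contains powers of the dimension and the fluctuations of a random matrix, which have to be estimated separately. We work in the maximum norm and remove those fluctuations by applying the covariance formula again. Using a third derivative in this way is familiar for locally dependent sums; see Barbour, Karo\'nski and Ruci\'nski (1989). The passage from smooth functions to maxima is taken from Chernozhukov, Chetverikov and Kato (2013).

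Section~2 lists the assumptions. Section~3 states the approximation and derives the theorem of KLP from it, and Section~4 treats the studentized statistic. The two lemmas that we need and the proofs of the theorems are given in Section~5.

\section{Setting and Assumptions}

For a vector or matrix $x$, let $|x|$ be the largest absolute value of its entries. For a random vector or matrix $U$, put $\|U\|_p=(E|U|^p)^{1/p}$. We measure dependence as in Wu (2005).

\medskip
\noindent{\bf Assumption 1:} $X_t=g(e_t,e_{t-1},\dots)$, where $g$ is measurable and the $e_t$, $t\in\Z$, are i.i.d. Further, $EX_0=0$ and $\|X_0\|_m<\infty$ for some $m\ge6$. With $X_k'$ denoting the variable obtained from $X_k$ on replacing $e_0$ by an independent copy, the coefficients $\delta_m(k)=\|X_k-X_k'\|_m$ satisfy
\[
\sum_{k\ge0}\delta_m(k)^{1/2}<\infty .
\]

Note that $\delta_m(k)=0$ for $k<0$ and that $\sum_k\delta_m(k)<\infty$. Assumption~1 follows from the first assumption of KLP, which asks for $m>16$ and $\delta_m(k)\le C(1+k)^{-\alpha}$ with $\alpha>3$. Here any $\alpha>2$ suffices.

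\medskip
\noindent{\bf Assumption 2:} The function $w$ is even and bounded, and it vanishes outside $[-1,1]$.
\medskip

The windows of KLP are even and differentiable on $[-1,1]$, so they satisfy Assumption~2 when extended by zero. Their assumption $\inf f>0$ will be needed only in Section~4.

\section{Gaussian Approximation for the Maximum Deviation}

By \eqref{eq.est}, the centered and rescaled estimator at the frequency $\omega_k$ is
\begin{equation}\label{eq.W}
W_k:=\sqrt{\frac T{M_T}}\big(\widehat f_T(\omega_k)-E\widehat f_T(\omega_k)\big)
=\frac1{\sqrt T}\sum_{s,t=1}^T a_k(t-s)\big(X_sX_t-\gamma(t-s)\big),
\end{equation}
where $a_k(j)=w(j/M_T)\cos(j\omega_k)/(2\pi\sqrt{M_T})$. We use only two properties of these weights: for a constant $A$,
\begin{equation}\label{eq.a}
a_k(j)=a_k(-j)\qquad\text{and}\qquad |a_k(j)|\le A\,M_T^{-1/2}\,\ind\{|j|\le M_T\}.
\end{equation}
Let $(\xi_1,\dots,\xi_{N_T})$ be a centered Gaussian vector with $E\xi_k\xi_l=EW_kW_l$, and set
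\[
\rho_T=\sup_{x\in\R}\Big|P\big(\max_{k\le N_T}|W_k|\le x\big)-P\big(\max_{k\le N_T}|\xi_k|\le x\big)\Big|,
\qquad
r_T=T^{3/(2m)}\Big(\frac{M_T(\log T)^7}{T}\Big)^{1/8}.
\]

\begin{thm}\label{t.main}
Let Assumptions 1 and 2 hold, and let $EW_k^2\ge c>0$ for $k=1,\dots,N_T$. Then
\[
\rho_T\le C\,r_T ,
\]
where $C$ depends only on $m$, $\sum_k\delta_m(k)^{1/2}$, $\sup|w|$ and $c$.
\end{thm}

The variables $W_k$ and $\xi_k$ and the variance condition are those of KLP. Their Theorem~1 is therefore contained in the next statement.

\begin{corollary}\label{c.KLP}
In the setting of Theorem~\ref{t.main}, let $M_T\sim T^{a_s}$, and let the positive constants $\lambda,a_s,a_l$ satisfy
\begin{equation}\label{eq.par}
a_s+\max\{4\lambda,\,2\lambda+4/m\}<a_l<1-6\lambda-12/m .
\end{equation}
Then $\rho_T\le Cr_T=o(T^{-\lambda})$. In particular,
\[
\rho_T=\mathcal O\big(T^{-\kappa}+T^{-\lambda}(\log N_T)^{3/2}\big)
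\]
for $\kappa=\min\big\{(a_l-a_s)/2-\lambda-\max\{2/m,\lambda\},\ (1-a_l)/2-6/m-3\lambda\big\}$.
\end{corollary}

Indeed, $r_T$ has the order $T^{-(1-a_s-12/m)/8}(\log T)^{7/8}$, and \eqref{eq.par} gives $1-a_s-12/m>10\lambda$.

\begin{remark}{~}
\begin{itemize}
\item[(i)] KLP impose a further lower bound on $\alpha$ in terms of $\lambda$, $a_s$, $a_l$ and $m$. It controls their finitely dependent approximation and is not needed here.
\item[(ii)] For $M_T\sim T^{1/5}$, the exponent in their rate approaches $2/35$ as $m\to\infty$, while the exponent in $r_T$ approaches $1/10$. We do not claim that $r_T$ is optimal.
\end{itemize}
\end{remark}

\section{Studentization and Confidence Bands}

A band whose width follows the size of $f$ is obtained by dividing by the estimator. Put
\[
\widehat S=\max_{k\le N_T}\frac{|W_k|}{\widehat f_T(\omega_k)},\qquad
\widetilde S=\max_{k\le N_T}\frac{|\xi_k|}{f(\omega_k)},\qquad
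B_T=\max_{k\le N_T}\big|E\widehat f_T(\omega_k)-f(\omega_k)\big| ,
\]
with an arbitrary value for $\widehat S$ if a denominator vanishes.

\begin{thm}\label{t.stud}
In the setting of Theorem~\ref{t.main}, let $\inf f>0$. Then, with $C$ depending also on $\inf f$,
\[
\sup_{x\in\R}\big|P(\widehat S\le x)-P(\widetilde S\le x)\big|\le C\,(r_T+B_T\log T).
\]
\end{thm}

\begin{remark}{~}
\begin{itemize}
\item[(i)] The hypotheses of Theorem~2 of KLP include \eqref{eq.par} and $B_T=\mathcal O(M_T^{-2})$, and they imply $\lambda<2a_s$. The bound above is then $o(T^{-\lambda})$, so that theorem follows as well.
\item[(ii)] The resulting band for $E\widehat f_T$ has the endpoints $\widehat f_T(\omega_k)(1\pm q\sqrt{M_T/T})$, where $q$ is a quantile of $\widetilde S$. KLP estimate $q$ by a multiplier bootstrap. This is a separate problem of covariance estimation, which we do not revisit.
\end{itemize}
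\end{remark}

\section{Auxiliary Lemmas and Proofs}

We write $M=M_T$ and $\delta=\delta_m$. The letter $C$ stands for constants that depend only on the quantities named in the theorems and on $A$. Sums over $i$ and $j$ run over $\Z$, and $\langle x,y\rangle$ is the sum of the entrywise products of two vectors or matrices.

We quote two inequalities. For real martingale differences $\zeta_j$ and $p\ge2$, the inequality of Burkholder (1973), followed by that of Minkowski, gives
\begin{equation}\label{eq.burk}
\Big\|\sum_j\zeta_j\Big\|_p^2\le C_p\sum_j\|\zeta_j\|_p^2 .
\end{equation}
For a centered Gaussian vector $\xi$ in $\R^d$ with $E\xi_k^2\ge c>0$ for all $k$, the inequality of Nazarov (2003) gives
\begin{equation}\label{eq.naz}
P\big(x<\max_k\xi_k\le x+\varepsilon\big)\le \varepsilon\,c^{-1/2}\big(\sqrt{2\log d}+2\big),\qquad x\in\R,\ \varepsilon>0;
\end{equation}
see Chernozhukov, Chetverikov and Kato (2017, Theorem~1).

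Let $\mathcal F_i=\sigma(e_j:j\le i)$. For an integrable function $U$ of the innovations, define
\[
E_iU=E[U\mid e_j,\,j\ne i],\qquad D_iU=U-E_iU,\qquad
P_iU=E[U\mid\mathcal F_i]-E[U\mid\mathcal F_{i-1}].
\]
Each conditional expectation here integrates out some of the independent variables $e_j$. By Fubini's theorem, all these operators commute, and $D_iD_i=D_i$, $E_iP_i=0$ and $P_iU=E[D_iU\mid\mathcal F_i]$. By Jensen's inequality,
\begin{equation}\label{eq.contr}
\|E_iU\|_p\le\|U\|_p,\qquad \|P_iU\|_p\le\|D_iU\|_p\le2\|U\|_p,\qquad p\ge1 .
\end{equation}

For vectors or scalars $U$ and $V$ we have $UV^\top=(D_jU)V^\top+(E_jU)(D_jV)^\top+(E_jU)(E_jV)^\top$, and $D_j$ annihilates the last term. This gives the \emph{product rule}
\begin{equation}\label{eq.prod}
\|D_j(UV^\top)\|_{p/2}\le2\|D_jU\|_p\|V\|_p+2\|U\|_p\|D_jV\|_p,\qquad p\ge2 .
\end{equation}

If $U\in L^p$, $1\le p<\infty$, then $U-EU=\sum_iP_iU$ in $L^p$, by martingale convergence and Kolmogorov's zero-one law. Now let $U\in L^{3/2}$ be real, let $W\in L^3$ be a vector of functions of the innovations, and let $\phi$ be Lipschitz. As $\phi(E_iW)$ does not depend on $e_i$ and $E_iP_i=0$, we have $E[(P_iU)\,\phi(E_iW)]=0$. This gives the \emph{covariance formula}
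\begin{equation}\label{eq.cov}
\Cov\big(U,\phi(W)\big)=\sum_iE\big[(P_iU)\{\phi(W)-\phi(E_iW)\}\big].
\end{equation}

The approximation error will be governed by
\[
\Lambda(W)=\sum_{i,j}\|D_iW\|_3\,\|D_jW\|_3\,\|D_iD_jW\|_3 .
\]
If $W$ is a sum of terms that each depend on one innovation, only the diagonal $i=j$ contributes, and $\Lambda(W)$ is Lyapunov's sum of third moments.

\begin{lemma}\label{l.comp}
Let $W$ be a centered $\R^d$-valued function of the innovations with $\|W\|_3<\infty$ and covariance matrix $\Sigma$, and let $\xi\sim\mathcal N(0,\Sigma)$. Let $h\in C^3(\R^d)$ have bounded derivatives of orders one to three, and put $H(h)=\sup_x\sum_{k,l,r}|\partial_{klr}h(x)|$. Then
\[
|Eh(W)-Eh(\xi)|\le\tfrac32\,H(h)\,\Lambda(W).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq.stein}
\Delta(h):=E\langle W,\nabla h(W)\rangle-E\langle\Sigma,\nabla^2h(W)\rangle
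\qquad\text{satisfies}\qquad |\Delta(h)|\le\tfrac92H(h)\Lambda(W).
\end{equation}
Note that $\sum_{k,l}|\partial_{kl}h(x)-\partial_{kl}h(y)|\le H(h)|x-y|$, and put $G_i=(P_iW)(D_iW)^\top$. Apply \eqref{eq.cov} with $U=W_k$. The choice $\phi(x)=x_l$ gives $\Sigma=\sum_iEG_i$. The choice $\phi=\partial_kh$ and a Taylor expansion at $W$ give
\[
E\langle W,\nabla h(W)\rangle=\sum_iE\big\langle P_iW,\nabla h(W)-\nabla h(W-D_iW)\big\rangle
=\sum_i\big\{E\langle G_i,\nabla^2h(W)\rangle+R_i\big\},
\]
where $|R_i|\le\frac12H(h)E\big[|P_iW|\,|D_iW|^2\big]\le\frac12H(h)\|D_iW\|_3^3$. Hence
\[
\Delta(h)=\sum_i\big\{E\langle G_i-EG_i,\nabla^2h(W)\rangle+R_i\big\}.
\]
Next apply \eqref{eq.cov} with $U=(G_i)_{kl}$ and $\phi=\partial_{kl}h$, and sum over $k$ and $l$. This yields
\[
\big|E\langle G_i-EG_i,\nabla^2h(W)\rangle\big|\le H(h)\sum_jE\big[|P_jG_i|\,|D_jW|\big]
\le H(h)\sum_j\|D_jG_i\|_{3/2}\|D_jW\|_3 .
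\]
By \eqref{eq.prod}, \eqref{eq.contr} and $D_jP_i=P_iD_j$, we have $\|D_jG_i\|_{3/2}\le4\|D_iW\|_3\|D_iD_jW\|_3$. These terms therefore contribute at most $4H(h)\Lambda(W)$ to $|\Delta(h)|$. The $R_i$ contribute at most $\frac12H(h)\Lambda(W)$, since $\sum_i\|D_iW\|_3^3$ is the diagonal part of $\Lambda(W)$. This proves \eqref{eq.stein}.

Take $\xi$ independent of $W$. For $0\le u\le1$, put $Z_u=\sqrt u\,W+\sqrt{1-u}\,\xi$ and $h_u(x)=Eh(\sqrt u\,x+\sqrt{1-u}\,\xi)$. Gaussian integration by parts gives $E\langle\xi,\nabla h(Z_u)\rangle=\sqrt{1-u}\,E\langle\Sigma,\nabla^2h(Z_u)\rangle$. So, for $0<u<1$,
\[
\frac{d}{du}Eh(Z_u)=\frac{E\langle W,\nabla h(Z_u)\rangle}{2\sqrt u}-\frac{E\langle\xi,\nabla h(Z_u)\rangle}{2\sqrt{1-u}}=\frac{\Delta(h_u)}{2u}.
\]
Since $H(h_u)\le u^{3/2}H(h)$, \eqref{eq.stein} bounds this derivative in absolute value by $\frac94\sqrt u\,H(h)\Lambda(W)$. Integration over $(0,1)$ completes the proof.
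\end{proof}

\begin{lemma}\label{l.quad}
Let Assumption 1 hold. Let $W=(W_1,\dots,W_d)^\top$ be given by the right-hand side of \eqref{eq.W}, with any weights that satisfy \eqref{eq.a}. Then
\[
\Lambda(W)\le C\,d^{6/m}\sqrt{M/T}.
\]
\end{lemma}

\begin{proof}
The variable $D_iX_t$ is obtained by averaging, over an independent copy of $e_i$, the change in $X_t$ caused by substituting that copy. Hence $\|D_iX_t\|_m\le\delta(t-i)$, and by \eqref{eq.contr},
\begin{equation}\label{eq.DDX}
\|D_iD_jX_t\|_m\le2\min\{\delta(t-i),\delta(t-j)\}\le2\,\delta(t-i)^{1/2}\delta(t-j)^{1/2}.
\end{equation}

Fix $k$ and put $Y_t=\sum_{s=1}^Ta_k(t-s)X_s$. By \eqref{eq.a},
\[
\|D_jY_t\|_m\le A\,v(t-j),\qquad\text{where}\quad v(n)=M^{-1/2}\sum_{|r|\le M}\delta(n+r).
\]
We have $\sup_nv(n)\le C/\sqrt M$ and $\sum_nv(n)\le C\sqrt M$, so $\sum_nv(n)^2\le C$. Applying \eqref{eq.burk} to $Y_t=\sum_jP_jY_t$ gives $\|Y_t\|_m\le C$. Thus $V_{t,i}=Y_t+E_iY_t$ satisfies $\|V_{t,i}\|_m\le C$ and $\|D_jV_{t,i}\|_m\le Cv(t-j)$.

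As $a_k$ is even, $\sum_tX_t\,E_iY_t=\sum_tY_t\,E_iX_t$, and therefore
\[
\sum_{t=1}^TX_tY_t=\sum_{t=1}^T(D_iX_t)V_{t,i}+\sum_{t=1}^T(E_iX_t)(E_iY_t).
\]
The operator $D_i$ annihilates the last sum, so $D_iW_k=T^{-1/2}\sum_{t=1}^TD_i\{(D_iX_t)V_{t,i}\}$. By \eqref{eq.contr} and H\"older's inequality,
\begin{equation}\label{eq.DW}
\|D_iW_k\|_{m/2}\le\frac C{\sqrt T}\sum_{t=1}^T\delta(t-i)\le\frac C{\sqrt T}.
\end{equation}
Applying $D_j$ to the same identity and using \eqref{eq.prod} and \eqref{eq.DDX}, we obtain
\begin{equation}\label{eq.DDW}
\|D_iD_jW_k\|_{m/2}\le\frac C{\sqrt T}\sum_{t=1}^T\Big\{\delta(t-i)^{1/2}\delta(t-j)^{1/2}+\delta(t-i)\,v(t-j)\Big\}.
\end{equation}
These bounds do not depend on $k$. For each $t$, the sum of the braces over $i$ and $j$ is at most $C\sqrt M$. Finally, since $m\ge6$, every random vector $U$ in $\R^d$ satisfies $\|U\|_3\le\|U\|_{m/2}\le d^{2/m}\max_k\|U_k\|_{m/2}$. Consequently,
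\[
\Lambda(W)\le\Big(\sup_i\|D_iW\|_3\Big)^2\sum_{i,j}\|D_iD_jW\|_3\le C\,\frac{d^{4/m}}T\cdot d^{2/m}\sqrt{MT}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Append the coordinates $-W_k$ to $(W_k)$ and $-\xi_k$ to $(\xi_k)$. The resulting vectors $W$ and $\xi$ have dimension $d=2N_T\le T$, both lemmas apply to them, and the two maxima in $\rho_T$ become $\max_kW_k$ and $\max_k\xi_k$.

Let $L=\log T$, $\varepsilon>0$ and $\beta=L/\varepsilon$. The function $F(y)=\beta^{-1}\log\sum_{k=1}^d\exp(\beta y_k)$ satisfies
\[
\max_ky_k\le F(y)\le\max_ky_k+\varepsilon .
\]
Its derivatives $p_k=\partial_kF$ are positive, sum to one and obey $\partial_lp_k=\beta p_k(\ind\{k=l\}-p_l)$. Hence $\sum_{k,l}|\partial_{kl}F|\le2\beta$ and $\sum_{k,l,r}|\partial_{klr}F|\le6\beta^2$. Fix a $C^3$ function $\psi:\R\to[0,1]$ that equals one on $(-\infty,1]$ and zero on $[2,\infty)$. For $x\in\R$, let $h(y)=\psi\big((F(y)-x)/\varepsilon\big)$. Then
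\[
\ind\{\max_ky_k\le x\}\le h(y)\le\ind\{\max_ky_k\le x+2\varepsilon\},
\]
and the chain rule gives $H(h)\le C(\varepsilon^{-3}+\varepsilon^{-2}\beta+\varepsilon^{-1}\beta^2)\le C\varepsilon^{-3}L^2$.

By Lemmas~\ref{l.comp} and~\ref{l.quad}, $|Eh(W)-Eh(\xi)|\le b:=C\varepsilon^{-3}L^2T^{6/m}\sqrt{M/T}$. Thus, for all $x$,
\[
P\big(\max_k\xi_k\le x-2\varepsilon\big)-b\le P\big(\max_kW_k\le x\big)\le P\big(\max_k\xi_k\le x+2\varepsilon\big)+b,
\]
where the left inequality uses $x-2\varepsilon$ in place of $x$. By \eqref{eq.naz},
\[
\rho_T\le C\Big(\varepsilon\sqrt L+\varepsilon^{-3}L^2\,T^{6/m}\sqrt{M/T}\Big).
\]
For $\varepsilon=r_T/\sqrt L$, both terms in the parentheses equal $r_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.stud}]
By orthogonality of the projections $P_i$, we have $|\gamma(t)|\le\sum_i\delta(-i)\delta(t-i)$, which is summable in $t$. So $f$ is bounded above as well as away from zero. The proof of Theorem~\ref{t.main} therefore applies to the weights $a_k/f(\omega_k)$, and for $S=\max_k|W_k|/f(\omega_k)$ it gives
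\begin{equation}\label{eq.S}
\sup_x\big|P(S\le x)-P(\widetilde S\le x)\big|\le Cr_T .
\end{equation}
By \eqref{eq.DW},
\[
E\xi_k^2=\sum_i\|P_iW_k\|_2^2\le\frac CT\sum_i\Big(\sum_{t=1}^T\delta(t-i)\Big)^2\le C .
\]
The Gaussian tail bound and a union bound now give $P(\widetilde S>\ell)\le1/T$ for $\ell=C_0\sqrt{\log T}$ with a sufficiently large constant $C_0$. By \eqref{eq.S}, $P(S>\ell)\le Cr_T$.

Put $\eta=\ell\sqrt{M/T}+B_T/\inf f$, so that $\eta\log T\le C(r_T^4+B_T\log T)$. We may assume $r_T\le1$ and $\eta\le1/2$, since otherwise the assertion is trivial for large $C$. On the event $\{S\le\ell\}$ we have $|\widehat f_T(\omega_k)/f(\omega_k)-1|\le\eta$ for all $k$, and hence $|\widehat S-S|\le2\eta\ell$. It follows that
\[
P(S\le x-2\eta\ell)-Cr_T\le P(\widehat S\le x)\le P(S\le x+2\eta\ell)+Cr_T .
\]
By \eqref{eq.S} and \eqref{eq.naz}, both outer expressions differ from $P(\widetilde S\le x)$ by at most $C(r_T+\eta\log T)\le C(r_T+B_T\log T)$.
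\end{proof}

\end{document}
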